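\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Hamilton--Jacobi equations for Wasserstein controlled gradient flows: a short proof of existence}
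\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Conforti, Kraaij, Tamanini and Tonon states that the $W_p$-semicontinuous relaxations, $p<2$, of the value function of a controlled Wasserstein gradient flow are a viscosity subsolution and supersolution of the associated Hamilton--Jacobi equation. We give a short proof under the same hypotheses. It shows that the value function is itself a solution, and is $W_p$-continuous on $W_2$-bounded sets. The main idea is to trade controls for displacements along geodesics. We also show that the relaxations must in general be taken along $W_2$-bounded sequences: without this restriction the statement is false.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cE$ be an energy on $\cP_2(\R^d)$ that satisfies McCann's condition \cite{McC97}. A controller may add a vector field $u$ to the gradient flow of $\cE$, paying $\frac12\|u\|^2$ and collecting a reward $h$. The discounted value $\Phi$ of this problem formally solves
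\begin{equation}\label{eq:HJ}
f-\lambda Hf=h,\qquad Hf=-\ip{\operatorname{grad}\cE}{\operatorname{grad}f}+\tfrac12\|\operatorname{grad}f\|^2 .
\end{equation}
Conforti, Kraaij and Tonon \cite{CKT21,CKT23} replaced $H$ by rigorous bounds $H_\dagger,H_\ddagger$, built from the Evolution Variational Inequality (EVI), and proved a comparison principle. The matching existence result is \cite[Theorem 2.7]{CKTT24}: if $h$ is bounded and $W_p$-continuous for some $p<2$, the upper and lower $W_p$-relaxations $\Phi^*,\Phi_*$ of $\Phi$ are a subsolution for $H_\dagger$ and a supersolution for $H_\ddagger$. This paper gives a simpler proof.

\paragraph{Literature review}
Equations like \eqref{eq:HJ} were studied by Feng and Kurtz \cite{FK06} and by Feng and Katsoulakis \cite{FK09}. The passage from dynamic programming to viscosity inequalities is classical \cite{BCD97}. For solutions defined through optimizing sequences see \cite{FK06}, and for upper and lower Hamiltonians on manifolds see \cite{DK24}.

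The only earlier proof of the present theorem that we know is that of \cite{CKTT24}. It modifies optimizing sequences so as to bound their energy, follows controlled curves from them on a second time scale, and passes to the limit in each term of the Hamiltonian. For the supersolution it also uses the stability of optimal maps and a smooth approximation of the optimal feedback.

We borrow three ideas, and prove what we need of each. The controlled EVI is from \cite{CKTT24}. Deforming a curve by running the gradient flow for a variable time is a device of \cite{DS08,EMR15,BM20}, and Lemma \ref{lem:steer} is a version of the basic estimate of Monsaingeon, Tamanini and Vorotnikov \cite{MTV20}. The properties of optimal partial transport in Lemma \ref{lem:flow} go back to Caffarelli and McCann \cite{CM10} and Figalli \cite{Fig10}.

\paragraph{Our contribution}
Let $\sfS_t$ be the gradient flow. Up to factors $1+O(\tau)$, the following two statements hold.
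\begin{itemize}
\item In time $\tau$, a control $u$ takes $\mu$ to a point within distance $\int_0^\tau\|u_t\|\,\dd t$ of $\sfS_\tau\mu$.
\item For every $\nu$, some control of norm at most $W_2(\mu,\nu)/\tau$ takes $\mu$ to $\sfS_\tau\nu$ in time $\tau$.
\end{itemize}
Hence one controlled curve can imitate another with a delay $\tau$, and $\Phi$ inherits the continuity of the \emph{uncontrolled} flow. The supersolution inequality then comes from one explicit curve issued from a minimum point, and the subsolution inequality from one almost optimal curve. None of the steps of \cite{CKTT24} listed above is needed, nor is the comparison principle.

The continuity of $\Phi$ is the longest part of our proof, and it also fills a gap. Propositions 4.3(b) and 5.1(b) of \cite{CKTT24} use the identity $\sup(\Phi^*-f)=\sup(\Phi-f)$ and its analogue for $\Phi_*$. This is not automatic, since the test functions $f$ are only semicontinuous for $W_p$. We prove the theorem, for all energies and rewards of \cite{CKTT24}, with the relaxations taken along $W_2$-bounded sequences, which are the only sequences constructed there. If unbounded sequences are allowed, we prove it whenever the flow is $W_p$-continuous, and we show by an example that it is false in general.

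\paragraph{Organization}
Section \ref{sec:setting} contains the definitions and the theorem. Section \ref{sec:prelim} proves the two statements above and the continuity of $\Phi$. Sections \ref{sec:sub} and \ref{sec:super} prove the viscosity inequalities. Appendix \ref{sec:app}, which the proof does not use, concerns unbounded sequences.

\section{Setting, assumptions and main results}\label{sec:setting}

\textbf{Frequently used notation}. Unless $W_p$ is mentioned, the words bounded, continuous and optimal refer to $W_2$ when applied to sets of measures, curves, functionals and plans. An absolutely continuous measure is identified with its density. The tangent space $\mathrm T_\mu$ is the closure of $\{\nabla\zeta:\zeta\in C_c^\infty(\R^d)\}$ in $L^2(\mu)$. For vector fields attached to $\mu$, the symbols $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2(\mu)$. A curve is $AC^2$ if it is absolutely continuous with square integrable speed. Throughout, $1\le p<2$.

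\subsection{Setting and assumptions}

For absolutely continuous $\mu\in\cP_2(\R^d)$ let
\[
\cE(\mu)=\int U(\mu)\,\dd x+\int V\,\dd\mu+\frac12\iint W(x-y)\,\dd\mu(x)\,\dd\mu(y),
\]
and let $\cE(\mu)=+\infty$ otherwise.

\begin{assumption}[McCann's condition]\label{ass}
There is $C>0$ such that the following hold.
\begin{enumerate}[(a)]
\item $U:[0,\infty)\to\R$ is convex, superlinear and differentiable on $(0,\infty)$, with $U(0)=0$ and $U(r+s)\le C(1+U(r)+U(s))$. The map $s\mapsto s^dU(s^{-d})$ is convex and non-increasing, and $\liminf_{s\downarrow0}U(s)/s^\alpha>-\infty$ for some $\alpha>d/(d+2)$.
\item $V:\R^d\to(-\infty,\infty]$ is lower semicontinuous and $\kappa_V$-convex, and the interior $\Omega$ of its domain is nonempty.
\item $W:\R^d\to[0,\infty)$ is even, $C^1$ and $\kappa_W$-convex. It is doubling: $W(x+y)\le C(1+W(x)+W(y))$.
\end{enumerate}
\end{assumption}

Fix any $\kappa$ such that $\cE$ is geodesically $\kappa$-convex, for instance $\kappa_V+\min\{\kappa_W,0\}$. The state space is the closure of $\{\cE<\infty\}$, namely
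\[
\X=\{\mu\in\cP_2(\R^d):\mu(\overline\Omega)=1\}.
\]
It is geodesically convex, and is all of $\cP_2(\R^d)$ when $V$ is finite. Let $\cD(\cI)$ be the set where $\cE$ and its metric slope $|\partial\cE|$ are finite. Besides Brenier's theorem, we use the following standard facts. None of them involves a control.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \cite[Sections 9.3, 10.1, Theorem 10.4.13]{AGS08}. The energy is lower semicontinuous, and the sum of its first two terms is bounded below on bounded sets. At $\mu\in\cD(\cI)$ its minimal subdifferential is
\[
w_\mu=\nabla P(\mu)/\mu+\nabla V+\nabla W*\mu\in\mathrm T_\mu,\qquad P(r)=rU'(r)-U(r).
\]
One has $\|w_\mu\|=|\partial\cE|(\mu)$ and, if $\gamma$ is the optimal plan from $\mu$ to any $\nu$,
\begin{equation}\label{eq:subdiff}
\int w_\mu(x)\cdot(y-x)\,\dd\gamma\le\cE(\nu)-\cE(\mu)-\frac\kappa2W_2^2(\mu,\nu).
\end{equation}

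\item\label{F2} \cite[Sections 8.3, 8.4, 10.1.2]{AGS08}. A locally $AC^2$ curve has a unique velocity $v_t\in\mathrm T_{\mu_t}$ with $\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=0$. For a.e.\ $t$ its speed is $\|v_t\|$, and $W_2(\mu_{t+r},(\id+rv_t)_\#\mu_t)=o(r)$. If $|\partial\cE|(\mu_t)$ is locally square integrable, then $\cE(\mu_t)$ is locally absolutely continuous with derivative $\ip{w_{\mu_t}}{v_t}$.

\item\label{F3} \cite[Theorems 11.1.4, 11.2.1]{AGS08}, \cite[Theorem 3.5]{MS20}. There is a continuous semigroup $\sfS_t$ on $\X$ with $W_2(\sfS_t\mu,\sfS_t\nu)\le e^{-\kappa t}W_2(\mu,\nu)$. For $t>0$ its trajectories are locally Lipschitz with velocity $-w_{\sfS_t\mu}$. The slope $|\partial\cE|(\sfS_t\mu)$ is bounded when $\mu$ ranges in a bounded set and $t$ in a compact subset of $(0,\infty)$. If $\sigma=\sfS_t\mu$ with $t>0$, then as $r\downarrow0$
\begin{equation}\label{eq:right}
W_2(\sfS_r\sigma,\sigma)=r\|w_\sigma\|+o(r),\qquad \cE(\sfS_r\sigma)=\cE(\sigma)-r\|w_\sigma\|^2+o(r).
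\end{equation}

\item\label{F4} \cite[Section 7.1]{AGS08}. The distance $W_2$ is $W_p$-lower semicontinuous, and sets with uniformly integrable $p$-th moments are relatively compact in $\cP_p(\R^d)$. In particular, bounded subsets of $\X$ are relatively compact in $(\X,W_p)$.
\end{enumerate}

\subsection{The candidate solution}

Fix $\lambda>0$ and a bounded, $W_p$-continuous $h:\X\to\R$.

\begin{definition}
A continuous curve $\mu_\cdot$ in $\X$, defined on $[0,T]$ or $[0,\infty)$, is \emph{admissible} if it is locally $AC^2$ away from $t=0$, if $\mu_t\in\cD(\cI)$ for a.e.\ $t$, and if its \emph{control} $u_t:=v_t+w_{\mu_t}$ satisfies $\int e^{-t/\lambda}\|u_t\|^2\,\dd t<\infty$.
\end{definition}

Thus $u_t$ is the unique tangent field for which
\[
\partial_t\mu_t-\Delta P(\mu_t)+\nabla\cdot\big((u_t-\nabla V-\nabla W*\mu_t)\mu_t\big)=0,
\]
read, as in \cite{CKTT24}, as a continuity equation with velocity $u_t-w_{\mu_t}$. We set
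\[
\cA_T(\mu_\cdot)=\int_0^Te^{-t/\lambda}\Big(\frac{h(\mu_t)}\lambda-\frac12\|u_t\|^2\Big)\dd t,\qquad \Phi(\mu)=\sup_{\mu_0=\mu}\cA_\infty(\mu_\cdot),
\]
the supremum being over admissible curves. The gradient flow is admissible with zero control, so $\inf h\le\Phi\le\sup h$.

\begin{remark}
We have adjusted three conventions of \cite{CKTT24} to agree with the way they are used there.
\begin{enumerate}[(i)]
\item The energy and the equation printed there do not match, by factors of $2$. Replacing $W$ by $2W$ in our setting gives that energy, and replacing $U$ by $U/2$ gives that equation.
\item There, $\kappa_V+\kappa_W$ serves as a convexity constant of $\cE$. It need not be one when $\kappa_W>0$. We allow every convexity constant.
\item There, curves are $AC^2$ up to $t=0$. By Lemma \ref{lem:EVI}(c) this gives the same $\Phi$ wherever $\cE<\infty$. By \ref{F2} no such curve starts where $\cE=\infty$. Our definition admits the gradient flow from these points, which \cite{CKTT24} uses as a competitor. No admissible curve starts outside $\X$.
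\end{enumerate}
\end{remark}

\subsection{The upper and lower Hamiltonian}

Let $a>0$, let $\rho_0,\dots,\rho_k\in\cD(\cI)$, and let $\varphi\in C^\infty([0,\infty)^k)$ have positive partial derivatives. Write $d_i=W_2(\cdot,\rho_i)$, $c_0=a$, and $c_i=\partial_i\varphi(\frac12d_1^2,\dots,\frac12d_k^2)$ for $i\ge1$. Define functions on $\X$ by
\begin{align*}
F&=\frac a2d_0^2+\varphi\big(\tfrac12d_1^2,\dots,\tfrac12d_k^2\big),& A&=ad_0,\\
G&=\sum_{i=0}^kc_i\Big(\cE(\rho_i)-\cE-\frac\kappa2d_i^2\Big),& B&=\sum_{i=1}^kc_id_i .
\end{align*}
By \ref{F1}, $G:\X\to[-\infty,\infty)$ is upper semicontinuous. In this notation the operators of \cite[Definition 2.5]{CKTT24} read as follows.

\begin{definition}
$H_\dagger$ is the set of all pairs $(F,g^\dagger)$ and $H_\ddagger$ is the set of all pairs $(-F,g^\ddagger)$, where
\[
g^\dagger=G+\tfrac12(A+B)^2,\qquad g^\ddagger=-G+\tfrac12A^2-AB-\tfrac12B^2 .
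\]
\end{definition}

\subsection{Main results}

\begin{definition}
A bounded upper semicontinuous $\Psi:\X\to\R$ is a \emph{viscosity subsolution} of $f-\lambda H_\dagger f=h$ if for each $(f,g)\in H_\dagger$ there are $\pi_n\in\X$ with
\[
(\Psi-f)(\pi_n)\to\sup(\Psi-f),\qquad \limsup_n\,(\Psi-\lambda g-h)(\pi_n)\le0 .
\]
A bounded lower semicontinuous $\Psi$ is a \emph{viscosity supersolution} of $f-\lambda H_\ddagger f=h$ if for each $(f,g)\in H_\ddagger$ there are $\pi_n\in\X$ with
\[
(\Psi-f)(\pi_n)\to\inf(\Psi-f),\qquad \liminf_n\,(\Psi-\lambda g-h)(\pi_n)\ge0 .
\]
\end{definition}

Let $\Phi^*(\mu)$ be the supremum of $\limsup_n\Phi(\mu^n)$, and $\Phi_*(\mu)$ the infimum of $\liminf_n\Phi(\mu^n)$, over bounded sequences that converge to $\mu$ in $W_p$. The \emph{unrestricted} relaxations are defined in the same way, without boundedness.

\begin{theorem}\label{thm}
Let Assumption \ref{ass} hold, let $\lambda>0$ and $1\le p<2$, and let $h$ be bounded and $W_p$-continuous.
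\begin{enumerate}[(a)]
\item $\Phi$ is $W_p$-continuous on bounded sets, that is, $\Phi^*=\Phi=\Phi_*$.
\item $\Phi$ is a viscosity subsolution of $f-\lambda H_\dagger f=h$ and a viscosity supersolution of $f-\lambda H_\ddagger f=h$.
\item If each $\sfS_t$ is $W_p$-continuous on $\X$, the unrestricted relaxations also equal $\Phi$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) are Proposition \ref{prop:cont}, and (b) consists of Propositions \ref{prop:sub} and \ref{prop:super}. The hypothesis of (c) holds when $W=0$ (Proposition \ref{prop:W0}). Without it, the unrestricted upper relaxation may fail to be a subsolution (Proposition \ref{prop:counter}).

From now on $\lambda=1$. To reduce to this case, divide time by $\lambda$, multiply $\cE,\kappa,h,\Phi,F$ by $\lambda$, and multiply $g^\dagger,g^\ddagger$ by $\lambda^2$. This preserves \ref{F1}--\ref{F4} and Assumption \ref{ass}(b),(c), which are all we use.

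\section{Preliminary results}\label{sec:prelim}

\subsection{The controlled EVI and dynamic programming}

Let $\mu_\cdot,\nu_\cdot$ be locally $AC^2$ curves with velocities $v,\tilde v$, and let $\gamma_t$ be an optimal plan from $\mu_t$ to $\nu_t$. Pushing $\gamma_t$ forward by $(x,y)\mapsto(x+rv_t(x),y+r\tilde v_t(y))$ and using \ref{F2} gives the familiar bound
\begin{equation}\label{eq:der}
\frac{\dd}{\dd t}\frac12W_2^2(\mu_t,\nu_t)\le\int(x-y)\cdot\big(v_t(x)-\tilde v_t(y)\big)\,\dd\gamma_t\qquad\text{for a.e. }t .
\end{equation}
Part (a) below is a form of the controlled EVI of \cite{CKTT24}. Part (b) is the analogue of a classical estimate in Hilbert spaces \cite{Bre73}.

\begin{lemma}\label{lem:EVI}
Let $\mu_\cdot$ be admissible with control $u$.
\begin{enumerate}[(a)]
\item If $\cE(\rho)<\infty$, then for a.e.\ $t$
\[
\frac{\dd}{\dd t}\frac12W_2^2(\mu_t,\rho)\le\cE(\rho)-\cE(\mu_t)-\frac\kappa2W_2^2(\mu_t,\rho)+\|u_t\|\,W_2(\mu_t,\rho).
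\]
\item $W_2(\mu_t,\sfS_t\mu_0)\le e^{|\kappa|t}\int_0^t\|u_s\|\,\dd s$.
\item If $\cE(\mu_0)<\infty$, the curve is $AC^2$ up to $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\nu_t=\rho$ in \eqref{eq:der}, insert $v_t=u_t-w_{\mu_t}$ and use \eqref{eq:subdiff}.

For (b), take $\nu_t=\sfS_t\mu_0$ and use \eqref{eq:subdiff} at both $\mu_t$ and $\nu_t$. The energies cancel, so $z=W_2(\mu_\cdot,\nu_\cdot)$ satisfies $(\frac12z^2)'\le-\kappa z^2+\|u\|z$. Gronwall's lemma concludes.

For (c), let $m(t)=\max_{s\le t}W_2(\mu_s,\mu_0)$. By (a) with $\rho=\mu_0$ and the Cauchy--Schwarz inequality, for small $t$ and $r\le t$,
\[
\frac12W_2^2(\mu_r,\mu_0)+\int_0^r\cE(\mu_s)\,\dd s\le Ct+C\sqrt t\,m(t).
\]
As $\cE(\mu_s)$ is bounded below, this gives $m(t)=O(\sqrt t)$, and then $\int_0^t\cE(\mu_s)\,\dd s=O(t)$. So $\cE(\mu_{s_j})$ is bounded along some $s_j\downarrow0$. By \ref{F2},
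\[
\frac{\dd}{\dd t}\cE(\mu_t)=\ip{u_t-v_t}{v_t}\le\tfrac12\|u_t\|^2-\tfrac12\|v_t\|^2 .
\]
Integrating from $s_j$ shows that $\|v_t\|^2$ is integrable near $0$.
\end{proof}

Admissible curves have finite energy at positive times by \ref{F2}, so by (c) they can be concatenated. Hence every curve admissible on $[0,T]$ satisfies
\begin{equation}\label{eq:DPP}\tag{DPP}
\Phi(\mu_0)\ge\cA_T(\mu_\cdot)+e^{-T}\Phi(\mu_T).
\end{equation}
Moreover, since all $c_i$ are positive, (a) and the chain rule give for a.e.\ $t$
\begin{equation}\label{eq:F}
\frac{\dd}{\dd t}F(\mu_t)\le G(\mu_t)+(A+B)(\mu_t)\,\|u_t\|\le g^\dagger(\mu_t)+\frac12\|u_t\|^2 .
\end{equation}

\subsection{Steering along a geodesic}

The next lemma is the converse of Lemma \ref{lem:EVI}(b). It supplies all the controls used to prove Theorem \ref{thm}.

\begin{lemma}\label{lem:steer}
Let $\omega:[0,\tau]\to\X$ be a geodesic of constant speed $L$. Then $\sigma_s=\sfS_s\omega_s$ is admissible on $[0,\tau]$, and its control satisfies $\|u_s\|\le e^{-\kappa s}L$.
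\end{lemma}

\begin{proof}
Since $\sfS_r\sigma_s=\sfS_{s+r}\omega_s$, contractivity gives
\begin{equation}\label{eq:steer}
W_2(\sigma_{s+r},\sfS_r\sigma_s)\le e^{-\kappa(s+r)}Lr .
\end{equation}
With \ref{F3}, it follows that $\sigma$ is continuous on $[0,\tau]$, and locally Lipschitz with values in $\cD(\cI)$ on $(0,\tau]$.

Fix $s>0$ at which the expansion in \ref{F2} holds, and put $w=w_{\sigma_s}$. Let $\id+r\xi_r$ be the optimal map from $\sigma_s$ to $\sfS_r\sigma_s$. By \eqref{eq:right} and \eqref{eq:subdiff}, $\|\xi_r\|\to\|w\|$ and $\limsup_{r\downarrow0}\ip w{\xi_r}\le-\|w\|^2$. Hence $\xi_r\to-w$ in $L^2(\sigma_s)$. So for $\zeta\in C_c^\infty(\R^d)$,
\[
\int\zeta\,\dd\sigma_{s+r}-\int\zeta\,\dd(\sfS_r\sigma_s)=r\ip{\nabla\zeta}{v_s+w}+o(r)=r\ip{\nabla\zeta}{u_s}+o(r).
\]
By \eqref{eq:steer} and Taylor's formula along an optimal plan, the left side is at most $re^{-\kappa s}L\|\nabla\zeta\|_{L^2(\sigma_s)}+o(r)$. The bound follows because $u_s\in\mathrm T_{\sigma_s}$.
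\end{proof}

\subsection{Continuity of the flow}

In a bounded set, two measures are $W_p$-close when they are $W_2$-close after a small mass is discarded. So we repeat the proof of contractivity for a transport cost that ignores a small mass.

\begin{lemma}\label{lem:flow}
If $(\mu^n),(\nu^n)$ are bounded sequences in $\X$ and $W_p(\mu^n,\nu^n)\to0$, then $W_p(\sfS_T\mu^n,\sfS_T\nu^n)\to0$ for every $T\ge0$.
\end{lemma}

\begin{proof}
\underline{Partial transport.} For $0<\eps<1$, let $D_\eps^2(\mu,\nu)$ be the minimum of $\int|x-y|^2\dd\gamma$ over positive measures $\gamma$ of mass $1-\eps$ with marginals $\mu'\le\mu$ and $\nu'\le\nu$. It is attained, by tightness. Fix a minimizer and write $\mu=\mu'+\mu''$, $\nu=\nu'+\nu''$. We have
\begin{equation}\label{eq:compare}
D_\eps\le\eps^{-1/p}W_p,\qquad\text{and}\qquad W_p\le D_\eps+C\eps^{1/p-1/2}\quad\text{on bounded sets}.
\end{equation}
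The first bound is Markov's inequality for a $W_p$-optimal plan. For the second, complete $\gamma$ by any coupling of $\mu''$ and $\nu''$ and use H\"older's inequality.

For any $\tilde\mu$ we have $D_\eps(\tilde\mu,\nu)\le W_2(\tilde\mu,\nu'+\mu'')$: keep only the part of an optimal plan that ends in $\nu'$. Taking $\tilde\mu=\mu$ shows that $\gamma+(\id,\id)_\#\mu''$ is an optimal plan from $\mu$ to $\nu'+\mu''$, of cost $D_\eps^2(\mu,\nu)$. The triangle inequality then shows that $D_\eps$ is $1$-Lipschitz in $\mu$. The same holds with $\mu$ and $\nu$ exchanged.

Now let $\mu,\nu$ evolve by the gradient flow. By the Lipschitz property, the derivation of \eqref{eq:der} applies to $D_\eps$ and $\gamma$. Using \eqref{eq:subdiff} for the two optimal plans just found, we get at almost every time
\begin{equation}\label{eq:D}
\frac{\dd}{\dd t}\frac12D_\eps^2\le-\kappa D_\eps^2+R,\qquad R=\cE(\nu'+\mu'')+\cE(\mu'+\nu'')-\cE(\mu)-\cE(\nu).
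\end{equation}

\noindent\underline{Only the interaction contributes to $R$.} At positive times all these measures are absolutely continuous. By Brenier's theorem, $\gamma+(\id,\id)_\#\mu''$ is concentrated on the graph of an injective map, which must be the identity a.e.\ on $\{\mu''>0\}$. So $\gamma$ moves no mass from or to that set, and $\mu'=\nu'$ a.e.\ on it. Likewise $\mu'=\nu'$ a.e.\ on $\{\nu''>0\}$. Therefore the pair of densities $(\nu'+\mu'',\mu'+\nu'')$ equals $(\mu,\nu)$ on these two sets and $(\nu,\mu)$ elsewhere. The terms with $U$ and $V$ cancel pointwise. Expanding the interaction, and using that $\nu'-\mu'$ has total mass zero,
\[
R=\iint\big[W(z-x)-W(z)\big]\,\dd(\nu'-\mu')(x)\,\dd(\mu''-\nu'')(z).
\]
All integrals here are finite, by the doubling condition and \eqref{eq:Wbar} below.

\medskip\noindent\underline{Estimate of $R$.} Let $\overline W=1+W+|\kappa_W|\,|\cdot|^2$, which is even, convex and doubling. If $q$ is $\overline W$ or $|\kappa_W|\,|\cdot|^2$ and $0<\theta<1$, convexity gives
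\[
|q(z-x)-q(z)|\le\max_\pm q(z\pm x)-q(z)\le\theta\max_\pm q(z\pm x/\theta).
\]
By repeated doubling, $|W(z-x)-W(z)|\le C\theta\,\overline W(z)+C_\theta\overline W(x)$. Since $\mu''$ and $\nu''$ have mass $\eps$,
\[
|R|\le2(C\theta+\eps C_\theta)\int\overline W\,\dd(\mu+\nu).
\]
All measures of a bounded set give mass at least $\frac12$ to one fixed ball. Integrate $W(x)\le C(1+W(x-y)+W(y))$ against $\mu\otimes\mu$, with $y$ in that ball. With \ref{F1} this gives
\begin{equation}\label{eq:Wbar}
\int\overline W\,\dd\mu\le C'+C''\cE(\mu)\qquad\text{on bounded sets}.
\end{equation}
The flows from $\mu^n$ and $\nu^n$ stay in a bounded set up to time $T$. By Lemma \ref{lem:EVI}(a), the integrals of their energies over $[0,T]$ are bounded uniformly in $n$. So \eqref{eq:D} and Gronwall's lemma yield
\[
D_\eps^2(\sfS_T\mu^n,\sfS_T\nu^n)\le C\big(D_\eps^2(\mu^n,\nu^n)+\theta+\eps C_\theta\big),
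\]
with $C$ independent of $n,\eps,\theta$. Use \eqref{eq:compare} and let $n\to\infty$, then $\eps\to0$, then $\theta\to0$.
\end{proof}

\subsection{Continuity of the value function}

A displacement can be copied from one measure to another: for $\mu,\nu,\hat\mu\in\X$ there is $\hat\nu\in\X$ with
\begin{equation}\label{eq:copy}
W_2(\nu,\hat\nu)\le W_2(\mu,\hat\mu),\qquad W_p(\hat\mu,\hat\nu)\le W_p(\mu,\nu).
\end{equation}
Indeed, glue random variables $Y,Z,\hat Y$ with laws $\mu,\nu,\hat\mu$ so that $(Y,Z)$ is $W_p$-optimal and $(Y,\hat Y)$ is $W_2$-optimal. Let $\hat\nu$ be the law of the projection of $Z+\hat Y-Y$ onto the convex set $\overline\Omega$. The projection is $1$-Lipschitz and fixes $Z$ and $\hat Y$, which gives \eqref{eq:copy}.

\begin{proposition}\label{prop:cont}
$\Phi$ is $W_p$-continuous on bounded sets. If each $\sfS_t$ is $W_p$-continuous on $\X$, so is $\Phi$.
\end{proposition}

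\begin{proof}
Write $\mu^n\sim\nu^n$ if both sequences are bounded and $W_p(\mu^n,\nu^n)\to0$. By Lemma \ref{lem:flow} the flow preserves this relation. By symmetry it suffices to show that $\mu^n\sim\nu^n$ implies $\limsup_n(\Phi(\mu^n)-\Phi(\nu^n))\le0$.

Take $1/n$-optimal curves $\mu^n_\cdot$ from $\mu^n$. Their controls satisfy $\frac12\int_0^\infty e^{-t}\|u^n_t\|^2\dd t\le C_0:=2\|h\|_\infty+1$. By Lemma \ref{lem:EVI}(b), $(\mu^n_t)_n$ is bounded for each $t$. Fix $0<\tau\le1$ and put
\[
r^n_0=0,\qquad r^n_j=e^{|\kappa|\tau}\int_{(j-1)\tau}^{j\tau}\|u^n_t\|\,\dd t\quad(j\ge1).
\]

\noindent\underline{The imitating curve.} Let $\hat\nu^n_0=\nu^n$. For $j\ge1$, obtain $\hat\nu^n_j$ by applying \eqref{eq:copy} to the triple $(\sfS_\tau\mu^n_{(j-1)\tau},\,\sfS_\tau\hat\nu^n_{j-1},\,\mu^n_{j\tau})$. By Lemma \ref{lem:EVI}(b) and induction on $j$,
\[
W_2(\sfS_\tau\hat\nu^n_{j-1},\hat\nu^n_j)\le r^n_j,\qquad\hat\nu^n_j\sim\mu^n_{j\tau}.
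\]
Let $\nu^n_\cdot$ be the gradient flow from $\nu^n$ on $[0,\tau]$. On $[j\tau,(j+1)\tau]$, $j\ge1$, let it be the curve of Lemma \ref{lem:steer} for a geodesic from $\sfS_\tau\hat\nu^n_{j-1}$ to $\hat\nu^n_j$. This piece ends at $\sfS_\tau\hat\nu^n_j$, so the pieces fit together.

\medskip\noindent\underline{Its cost.} On $[j\tau,(j+1)\tau]$ its control satisfies $\|\tilde u^n_t\|\le e^{|\kappa|\tau}r^n_j/\tau$. By Jensen's inequality, and because a delay only lowers the discount factor,
\[
\int_0^\infty e^{-t}\|\tilde u^n_t\|^2\,\dd t\le e^{4|\kappa|\tau}\int_0^\infty e^{-t}\|u^n_t\|^2\,\dd t .
\]
So $\nu^n_\cdot$ is admissible, and Fatou's lemma gives
\begin{equation}\label{eq:gap}
\limsup_n\big(\Phi(\mu^n)-\Phi(\nu^n)\big)\le C_0(e^{4|\kappa|\tau}-1)+\int_0^\infty e^{-t}\limsup_n|h(\mu^n_t)-h(\nu^n_t)|\,\dd t .
\end{equation}

\noindent\underline{Its reward.} Let $t=j\tau+s$ with $0\le s<\tau$. By Lemma \ref{lem:EVI}(b), Lemma \ref{lem:flow} and contractivity, respectively,
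\[
W_2(\mu^n_t,\sfS_s\mu^n_{j\tau})\le r^n_{j+1},\qquad\sfS_s\mu^n_{j\tau}\sim\sfS_s\hat\nu^n_j,\qquad W_2(\sfS_s\hat\nu^n_j,\nu^n_t)\le e^{|\kappa|\tau}r^n_j .
\]
By the Cauchy--Schwarz inequality it follows that $\limsup_nW_p(\mu^n_t,\nu^n_t)\le C_t\sqrt\tau$, with $C_t$ independent of $\tau$. The sequence $(\mu^n_t)_n$ does not depend on $\tau$ and is relatively compact in $(\X,W_p)$, where $h$ is continuous. So the integrand in \eqref{eq:gap} tends to $0$ for each $t$ as $\tau\to0$. By dominated convergence the right side of \eqref{eq:gap} tends to $0$.

\medskip\noindent\underline{The second claim.} Repeat the proof with ``relatively compact in $(\X,W_p)$'' in place of ``bounded''. The flow now preserves $\sim$ by hypothesis. Boundedness was otherwise obtained only by perturbing a sequence by a bounded amount in $W_2$. Such perturbations also preserve relative compactness, by \ref{F4}, because an $L^2$-bounded family has uniformly integrable $p$-th powers.
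\end{proof}

In particular $\Phi$ is continuous, so only the two viscosity inequalities remain.

\section{The subsolution property}\label{sec:sub}

If the subsolution inequality failed, $\Phi-F$ would climb above its supremum along an almost optimal curve.

\begin{proposition}\label{prop:sub}
$\Phi$ is a viscosity subsolution of $f-H_\dagger f=h$.
\end{proposition}

\begin{proof}
Let $(F,g^\dagger)\in H_\dagger$ and $M=\sup(\Phi-F)$. If the required sequence does not exist, there is $\delta>0$ such that
\begin{equation}\label{eq:contra}
\Phi-g^\dagger-h\ge\delta\qquad\text{on }\{\Phi-F>M-\delta\}.
\end{equation}
Choose $\mu_0$ with $(\Phi-F)(\mu_0)\ge M-\delta/6$, and a $\delta/6$-optimal curve from $\mu_0$. Its remaining payoff $J(t)=\cA_\infty(\mu_{t+\cdot})$ satisfies $J'=J-h(\mu_t)+\frac12\|u_t\|^2$. By \eqref{eq:DPP},
\[
\Phi(\mu_t)-e^t\delta/6\le J(t)\le\Phi(\mu_t).
\]
The function $K(t)=J(t)-F(\mu_t)$ is continuous, and locally absolutely continuous for $t>0$. It satisfies $K(t)\le(\Phi-F)(\mu_t)\le M$ and $K(0)\ge M-\delta/3$. By \eqref{eq:F}, for a.e.\ $t\le1$,
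\[
K'(t)\ge J(t)-h(\mu_t)-g^\dagger(\mu_t)\ge(\Phi-g^\dagger-h)(\mu_t)-\delta/2 .
\]
By \eqref{eq:contra}, $K'\ge\delta/2$ as long as $K>M-\delta$. So $K$ increases throughout $[0,1]$, and $K(1)\ge M+\delta/6$. This is a contradiction.
\end{proof}

\section{The supersolution property}\label{sec:super}

Here it is enough to start from a minimum point and steer towards $\rho_0$.

\begin{proposition}\label{prop:super}
$\Phi$ is a viscosity supersolution of $f-H_\ddagger f=h$.
\end{proposition}

\begin{proof}
Let $(-F,g^\ddagger)\in H_\ddagger$. The function $F$ is $W_p$-lower semicontinuous and has bounded sublevel sets. By Proposition \ref{prop:cont} and \ref{F4}, $\Phi+F$ attains its minimum at some $\mu\in\X$. Write $A,B$ for $A(\mu),B(\mu)$, and fix a real number $b>G(\mu)$.

Let $\omega:[0,1/a]\to\X$ be a geodesic from $\mu$ to $\rho_0$. Its speed is $A$. Since $d_0(\omega_\tau)=(1-a\tau)d_0(\mu)$ and $d_i(\omega_\tau)\le d_i(\mu)+\tau A$,
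\[
F(\omega_\tau)\le F(\mu)+\tau(AB-A^2)+o(\tau).
\]
As $\tau\to0$, the points $\sfS_r\omega_\tau$ with $r\le\tau$ converge uniformly to $\mu$. So for small $\tau$ we have $G\le b$ at all of them. Put $\sigma_\tau=\sfS_\tau\omega_\tau$. Then \eqref{eq:F}, with zero control, gives $F(\sigma_\tau)\le F(\omega_\tau)+\tau b$. By the minimality of $\mu$,
\[
\Phi(\sigma_\tau)\ge\Phi(\mu)-\tau(b+AB-A^2)+o(\tau).
\]
On the other hand, Lemma \ref{lem:steer} and \eqref{eq:DPP} give
\[
\Phi(\mu)\ge\tau\big(h(\mu)-\tfrac12A^2\big)+e^{-\tau}\Phi(\sigma_\tau)+o(\tau).
\]
Combine the two inequalities, divide by $\tau$ and let $\tau\to0$. This yields $\Phi(\mu)-h(\mu)\ge-b+\frac12A^2-AB$. Letting $b\downarrow G(\mu)$, we find that $G(\mu)$ is finite and
\[
\Phi(\mu)-h(\mu)\ge-G(\mu)+\tfrac12A^2-AB\ge g^\ddagger(\mu).
\]
The constant sequence $\pi_n=\mu$ is therefore as required.
\end{proof}

This completes the proof of Theorem \ref{thm}.

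\appendix
\section{Appendix: unbounded sequences}\label{sec:app}

\begin{proposition}\label{prop:W0}
If $W=0$, each $\sfS_t$ is $W_p$-continuous on $\X$.
\end{proposition}

\begin{proof}
Now $R=0$ in \eqref{eq:D}, so $D_\eps(\sfS_t\mu,\sfS_t\nu)\le e^{-\kappa t}D_\eps(\mu,\nu)$ on all of $\X$. This also holds for $D_0=W_2$ and $D_1=0$. Let $\mu^n\to\mu$ in $W_p$, with $W_p$-optimal plans $\gamma_n$. By \eqref{eq:compare}, $D_\eps(\sfS_t\mu^n,\sfS_t\mu)\to0$ for each $\eps>0$, so $\sfS_t\mu^n\to\sfS_t\mu$ narrowly. Given $r>0$, the choice $\eps=\gamma_n(|x-y|>r)$ and Markov's inequality give
\[
\sfS_t\mu^n(|x|>2r)\le\sfS_t\mu(|x|>r)+e^{2|\kappa|t}\int\min\{1,|x-y|^2/r^2\}\,\dd\gamma_n .
\]
The integral of the last term against $r^{p-1}\dd r$ over $(0,\infty)$ is a constant times $W_p^p(\mu^n,\mu)$, which tends to $0$. So the $p$-th moments of $\sfS_t\mu^n$ are uniformly integrable, and the convergence holds in $W_p$.
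\end{proof}

With an interaction, a vanishing mass held far away by $V$ can pull the rest of the measure at a fixed speed.

\begin{proposition}\label{prop:counter}
Let $1\le p<2$, $d=2$, $\lambda=1$ and $U(r)=r\log r$. There are finite convex $V,W$ satisfying Assumption \ref{ass}, with $\kappa=0$, and a bounded $W_1$-continuous $h$, such that the unrestricted upper $W_p$-relaxation $\overline\Phi$ of $\Phi$ is not a subsolution of $f-H_\dagger f=h$.
\end{proposition}

\begin{proof}
\underline{The potentials.} Choose an integer $N$ with $p(N+1)<2N$. For $n\ge1$ put $s_n=10^n$, $q_n=s_n^N$ and $y_n=(3q_ns_n,s_n)\in\R^2$. Let
\[
\ell_n(x)=q_nx_1-q_n^2(x_2+s_n),\qquad V=\max\{0,\sup_n\ell_n\}.
\]
Then $V$ is convex and finite, and it vanishes on $\{|x_1|\le1,\ x_2\ge-1\}$. On the unit ball around $y_n$ we have $\ell_n\ge\frac45q_n^2s_n$, while $\ell_m\le\frac25q_n^2s_n$ for $m<n$ and $\ell_m<0$ for $m>n$. So $\nabla V=(q_n,-q_n^2)$ on that ball.

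Let $W(x)=\psi(x_2)$, where $\psi$ is even and $C^1$, $\psi=0$ on $[-2,2]$, $\psi'=q_n^2$ on $[s_n/2,2s_n]$, and $\psi'$ is affine on the remaining intervals of $[2,\infty)$. Then $\psi$ is convex. Also $1+\psi(r)$ is comparable to $1+|r|^{2N+1}$, so $W$ is doubling.

\medskip\noindent\underline{The curves.} Let $\rho=\vartheta^2$ be a probability density, with $\vartheta$ smooth, even and compactly supported in the open unit ball. Then $w_\rho=\nabla\log\rho$, and $I:=\|w_\rho\|^2<\infty$. Fix $c>0$ so large that $K:=c^2/200$ satisfies $K/10>I+c/2$. For large $n$ put $\eps_n=c/q_n^2$ and
\[
\mu^n_t=(1-\eps_n)\,\rho\big(\cdot-(0,ct)\big)+\eps_n\,\rho(\cdot-y_n),\qquad0\le t\le2 .
\]
By the choice of $N$, $W_p^p(\mu^n_0,\rho)\le\eps_n|y_n|^p\to0$. The field $\nabla V+\nabla W*\mu^n_t$ equals $(0,-c)$ on the first bump and $(q_n,-c)$ on the second. The velocities of the bumps are $(0,c)$ and $0$. So the curve is admissible, with control $\nabla\log\mu^n_t$ on the first bump and $\nabla\log\mu^n_t+(q_n,-c)$ on the second. Thus
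\[
\|u^n_t\|^2=I+\eps_n(q_n^2+c^2)\to I+c .
\]
Let $h(\mu)=K\chi(\int x_2\,\dd\mu)$, where $\chi:\R\to[0,1]$ is continuous, vanishes on $(-\infty,c/2]$ and equals $1$ on $[c,\infty)$. Then $0\le\Phi\le K$. Since $\int x_2\,\dd\mu^n_t\to ct$, \eqref{eq:DPP} gives
\begin{equation}\label{eq:lower}
\overline\Phi(\rho)\ge K(e^{-1}-e^{-2})-\frac{I+c}2\ge\frac K5-\frac{I+c}2 .
\end{equation}

\noindent\underline{The test function.} Take $k=1$, $a=1/40$, $\varphi(r)=r/40$ and $\rho_0=\rho_1=\rho$. Then $F=d_0^2/40$ and, by \eqref{eq:subdiff},
\[
g^\dagger\le\frac{\sqrt I}{20}\,d_0+\frac{d_0^2}{800}\le\frac I2+\frac{d_0^2}{400}.
\]
Let $(\pi_n)$ be any maximizing sequence for $\overline\Phi-F$. Comparing with $\rho$, we get $\liminf_n\overline\Phi(\pi_n)\ge\overline\Phi(\rho)$ and $\limsup_nd_0^2(\pi_n)\le40K<c^2/4$. As $\rho$ is centered, $h(\pi_n)=0$ for large $n$. With \eqref{eq:lower},
\[
\liminf_n\,(\overline\Phi-g^\dagger-h)(\pi_n)\ge\frac K{10}-I-\frac c2>0 .\qedhere
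\]
\end{proof}

\end{document}
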